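# Minimal diagrams of free links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manturov proved that a two-component free link diagram with no self-crossings and no bigons is minimal. With three or more components this is false, because third Reidemeister moves appear. We classify, for any number of components, the free links that have a *nondegenerate* diagram. Such diagrams include all those without self-crossings, all odd diagrams and, after kinks are removed, almost all diagrams with many components. Every nondegenerate diagram simplifies monotonically to a minimal one. The minimal diagram is unique up to third Reidemeister moves, and every diagram of the link has a minimal one as a smoothing. An example shows that uniqueness can fail when there is a single degenerate crossing.

## 1. Introduction

### Definitions

A *diagram* is a finite union of circles $C_1,\dots,C_k$, its *components*, with finitely many distinct marked points, the *passages*, grouped into pairs, the *crossings*. Identifying paired points gives a framed 4-graph as in [1]. Diagrams are unoriented, have unordered components, and are taken up to isomorphism. We write $|D|$ for the number of crossings. A component with no passages is a *free circle*.

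A crossing has four half-edges, two at each passage. A *corner* is a pair of half-edges, one from each passage. A *kink*, *bigon* or *triangle* is a cycle through one, two or three distinct crossings that uses a corner at each of them. The moves R1 and R2 create or remove a kink and a bigon, respectively. The move R3 interchanges the two passages on each side of a triangle.

A *free link* is a class of diagrams under these moves. A diagram is *minimal* if it has the fewest crossings in its class. A *smoothing* of a crossing deletes it and joins its half-edges along two complementary corners.

### Previous results

- Manturov's bracket for two-component links [1], and his bracket for the Gaussian parity [2], take values in diagrams modulo R2 alone. They show that a diagram without bigons is minimal if it has two components and no self-crossings, or if it is a knot diagram with all crossings odd.
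- Kauffman and Manturov [4] used Kuperberg's brackets to prove minimality under restrictions on short cycles, for example for girth at least five.
- Kim and Manturov [5, Theorem 2.5] proved that equivalent diagrams without self-crossings are equivalent through such diagrams. Their theorem allows any number of components, but does not bound the number of crossings along the way.
- Manturov [6] solved the word problem for free braids using Coxeter groups.
- For curves on a surface, monotone simplification and uniqueness up to R3 go back to Hass and Scott [8]. Cahn [9] and Freund [10] deduced them for flat virtual knots and for connected non-parallel flat virtual links. Free links are a proper quotient of flat links and have no ambient surface, so those results do not apply to them.

### The new result

Let $H=\mathbb F_2^k$, with basis $e_1,\dots,e_k$. A passage has *weight* $e_j$ if the passage paired with it lies on $C_j$. The weight $\operatorname{wt}(I)$ of an arc $I$ is the sum of the weights of its passages. Put
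$$\ell_i=\operatorname{wt}(C_i),\qquad U_{ij}=\langle \ell_i,\ \ell_j,\ e_i+e_j\rangle\subset H .$$
Thus $\ell_i$ is the vector of mod 2 linking numbers of $C_i$, and $U_{ii}=\langle\ell_i\rangle$.

A self-crossing $x$ of $C_i$ cuts $C_i$ into two open arcs, its *halves*. Their weights differ by $\ell_i$, so they define the same element
$$\operatorname{ind}(x)\in H/\langle\ell_i\rangle .$$
This index collects the componentwise parities considered in [3].

**Definition.** A self-crossing $x$ of $C_i$ is *null* if $\operatorname{ind}(x)=0$. It is *degenerate* if $\operatorname{ind}(x)\in U_{ij}/\langle\ell_i\rangle$ for some $j\in\{1,\dots,k\}$. A diagram is *nondegenerate* if it has no degenerate self-crossing.

Null crossings are degenerate. Every diagram without self-crossings is nondegenerate. So is every *odd* diagram, meaning one in which each component has an even number of passages and each half of a self-crossing has an odd number. In that case the coordinate sum vanishes on every $U_{ij}$ and equals $1$ on every index.

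**Theorem A.** *Let $L$ be a free link that has a nondegenerate diagram.*

1. *Every nondegenerate diagram of $L$ can be transformed into any given minimal diagram of $L$ by R3 moves and decreasing R2 moves.*
2. *All minimal diagrams of $L$ are nondegenerate, and any two are related by R3 moves alone.*
3. *Every diagram of $L$, nondegenerate or not, can be turned into a minimal diagram of $L$ by smoothing some of its crossings.*

Call a nondegenerate diagram *irreducible* if no diagram in its R3-class has a bigon. An R3-class is finite and can be listed, so parts (1) and (2) give the following.

**Corollary B.** *A nondegenerate diagram is minimal if and only if it is irreducible. Two irreducible diagrams represent the same free link if and only if they are related by R3 moves. For nondegenerate diagrams, equivalence is decidable and the crossing number is computable.*

To my knowledge these statements are new already for three-component diagrams without self-crossings. The R3 moves cannot be omitted: three great circles in general position on a sphere have no bigon, yet represent the trivial link. Part (3) is an analogue of a result of Neumann-Coto for curves on surfaces [13].

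Sections 2–4 prove Theorem A. Section 5 shows that the hypothesis holds generically when there are many components, and gives applications. Section 6 shows that the hypothesis cannot be dropped.

We do not classify all free links. For one component, nondegenerate means odd, and Theorem A gives back Manturov's results.

## 2. Paths, smoothings and types

A *path* is a sequence of diagrams, each obtained from the previous one by a specified move. Its *height* is the largest number of crossings in it. Write $D\approx_n D'$ if $D$ and $D'$ are joined by a path of height at most $n$.

For a path, let $a_n$ be the number of its terms with $n$ crossings. Compare two sequences $(a_n)$ at the largest $n$ where they differ. This is a well-order. Call a path *optimal* if its sequence is least among all paths with the same ends. We use optimality only in the following form.

> **(O)** Let $D_a,\dots,D_b$ be a nonempty block of interior terms of an optimal path, and let $N$ be the height of the block. Then $D_{a-1}\not\approx_{N-1}D_{b+1}$.

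Otherwise, replacing the block would decrease $a_N$ and leave $a_n$ unchanged for $n>N$.

We use the usual notation for local tangles. The crossing of strands $i$ and $i+1$ is $s_i$. Its two smoothings are the identity $1$ and the cup-cap $u_i$. Then R2 is $ss\leftrightarrow1$ and R3 is $s_1s_2s_1\leftrightarrow s_2s_1s_2$. The ends of a tangle may be joined outside it in any way. The tangle $uu$ is $u$ together with a free circle $O$.

Across an R3 move, we identify crossings formed by the same two strands. We also identify their half-edges that point the same way along the same strand. A crossing, together with a choice of smoothing, can therefore be followed along a path for as long as it exists. If $X$ is a set of crossings with chosen smoothings, $D^X$ denotes the smoothed diagram.

The first lemma is the local observation behind Manturov's bracket [1].

**Lemma 1.** *Let $D\to D'$ be a move. Let $X$ be a set of crossings present in both diagrams, with chosen smoothings, at most one of which takes part in the move. Then $D^X\approx_n D'^X$, where $n=\max(|D|,|D'|)-|X|$.*

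*Proof.* If no crossing of $X$ takes part, the same move applies after smoothing.

Otherwise the move is R3. Smoothing the first letter of $s_1s_2s_1$ to $1$, and the corresponding last letter of $s_2s_1s_2$, gives $s_2s_1$ on both sides. Smoothing the middle letters to $1$ gives $s_1s_1$ and $s_2s_2$, and both reduce to $1$ by R2.

In the first case the smoothing opens a corner of the triangle, and in the second it joins the two half-edges of that corner. By the symmetry of the triangle, these are all the cases. ∎

We now give each crossing along a path a type. Number and orient the components of the first diagram. Label the edges of $C_i$ by elements of $H/\langle\ell_i\rangle$, so that the label changes at each passage by the weight of that passage. This is possible because the total weight is $\ell_i$. A free circle counts as one edge.

A move does not change the total weight of any strand of its tangle. So the vectors $\ell_i$ are unchanged, and the labels outside the tangle extend uniquely to the next diagram.

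Let $\lambda(p)$ be the label of the edge entering a passage $p$. For a crossing $x$ with passages $p\in C_i$ and $q\in C_j$, put
$$t(x)=\lambda(p)+\lambda(q)+e_i\ \in H/U_{ij}.$$
This is symmetric in the two passages, since $e_i+e_j\in U_{ij}$. The *type* of $x$ is the pair $(\{i,j\},t(x))$.

If $i=j$ and $I$ is the half running from $p$ to $q$, then $\lambda(q)=\lambda(p)+e_i+\operatorname{wt}(I)$. Hence $t(x)=\operatorname{ind}(x)$ for self-crossings.

**Lemma 2.**

1. *A crossing keeps its type for as long as it exists.*
2. *The crossing of a kink is null. The two crossings of a bigon have the same type.*
3. *If two crossings of a triangle have the same type, then the third is a degenerate self-crossing. If those two are self-crossings, then the third is null.*

*Proof.* (1) Only a crossing taking part in an R3 move needs checking. Suppose the third strand lies on $C_l$. Each passage of the crossing is interchanged with a passage of weight $e_l$. So $\lambda(p)$ and $\lambda(q)$ both change by $e_l$.

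(2) A kink has an empty half. For a bigon between $C_i$ and $C_j$, the two values of $\lambda$ differ by $e_j$ on one side and by $e_i$ on the other, and $e_i+e_j\in U_{ij}$.

(3) Let $y,z$ have the same type, and let $x$ be the third crossing. Say the strand through both $y$ and $z$ lies on $C_j$. The other two strands then lie on a single component $C_i$, so $x$ is a self-crossing of $C_i$.

Modulo $U_{ij}$, all six passages have weight $e_i$. The two values of $\lambda$ on each side of the triangle therefore add up to $e_i$, and
$$t(x)+t(y)+t(z)\equiv3e_i+3e_i=0\pmod{U_{ij}}.$$
Hence $\operatorname{ind}(x)\equiv0$ modulo $U_{ij}$, so $x$ is degenerate. If $i=j$, it is null. ∎

In particular, a triangle has zero, one or three null crossings.

## 3. Removing null crossings

A *state* of a $k$-component diagram is a smoothing of all its null crossings whose result has exactly $k$ components. A diagram without null crossings is its own only state.

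The next lemma is the bracket argument of [1, 2, 5], applied to null crossings and with the height recorded. A similar use of smoothings to modify a homotopy appears in [14].

**Lemma 3.** *Suppose every diagram on a path has at most $n$ crossings that are not null. Let $[D]$ be the formal sum, over $\mathbb F_2$, of the $\approx_n$-classes of the states of $D$. Then $[D]$ is constant along the path.*

*Proof.* Consider one move. The null crossings outside its tangle are the same on both sides. Fix their smoothings.

If the tangle has no null crossing, corresponding terms differ by the same move. If the move is R3 with one null crossing, corresponding terms are $\approx_n$-equivalent by Lemma 1. In both cases they have the same number of components.

By Lemma 2, the remaining case is that all crossings of the tangle are null. Its strands then lie on one component $C_i$. Smoothing self-crossings never joins different components of the original diagram. A term with a closed circle inside the tangle splits $C_i$ into at least two circles, so it is not a state. Discard such terms and compute modulo 2.

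A kink gives a single arc. A bigon gives $(1+u)^2=1$. A triangle gives
$$(1+u_1)(1+u_2)(1+u_1)=1+u_1+u_2+u_1u_2+u_2u_1,$$
because $u_1u_2u_1=u_1$. The right side is symmetric in the two indices. ∎

**Lemma 4.**

1. *If a free link $L$ has a diagram without null crossings, then every diagram of $L$ has a state representing $L$. In particular, minimal diagrams of $L$ have no null crossings.*
2. *If the ends of an optimal path have no null crossings, then no diagram on it has any.*

*Proof.* (1) Join the given diagram $D'$ to a diagram $D$ without null crossings, and take $n$ large. By Lemma 3, $[D']$ equals the class of $D$. So some state of $D'$ lies in that class.

(2) Suppose otherwise. Take a maximal block $D_a,\dots,D_b$ of diagrams that have null crossings, and let $N$ be its height. The move $D_{a-1}\to D_a$ creates a crossing, and $D_b\to D_{b+1}$ removes one.

Each of $D_{a-1},\dots,D_{b+1}$ therefore has at most $N-1$ crossings that are not null. Lemma 3 gives $D_{a-1}\approx_{N-1}D_{b+1}$, contrary to (O). ∎

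## 4. Removing peaks one type at a time

Call a type *isolated* along a path if no R3 move of the path involves two crossings of that type.

The next lemma is the main step. It is modelled on cut-and-paste arguments for curves [12] and on the deletion property of Coxeter groups. We remove a peak in the number of crossings of one type, while crossings of all other types may appear and disappear freely. This avoids comparing bigons of different types, and it needs no ambient surface.

**Lemma 5.** *Let $D_0,\dots,D_m$ be an optimal path with no null crossings, and suppose $D_m$ is minimal. If a type $\tau$ is isolated along the path, then no move creates crossings of type $\tau$.*

*Proof.* The path has no R1 moves. Suppose some move creates crossings of type $\tau$, and let $D_{a-1}\to D_a$ be the last one. It creates a bigon with crossings $V=\{v,v'\}$. Give them the smoothings that turn $ss$ into $1\cdot1$, so that $D_a^V=D_{a-1}$.

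If no later move removes crossings of type $\tau$, Lemma 1 shows that $D_m^V$ is equivalent to $D_{a-1}$. This contradicts the minimality of $D_m$.

So let $D_b\to D_{b+1}$, with $b\ge a$, be the first later move that removes crossings of type $\tau$. Call them $W=\{w,w'\}$, and choose their smoothings in the same way, so that $D_b^W=D_{b+1}$.

Put $A=D_a$ and $B=D_b$. Let $N$ be the height of $D_a,\dots,D_b$, and write $\approx$ for $\approx_{N-1}$. All diagrams of this block have the same crossings of type $\tau$, and each move in the block involves at most one of them. By Lemma 1,
$$A^X\approx B^X \tag{$*$}$$
for every nonempty set $X$ of crossings of type $\tau$, with any smoothings. We show that $A^V\approx B^W$, which contradicts (O).

*Case 1: $V\cap W=\varnothing$.* The bigon $W$ is present in $B^V$, and the bigon $V$ is present in $A^W$. Alternating $(*)$ with R2 moves gives
$$A^V\approx B^V\approx B^{V\cup W}\approx A^{V\cup W}\approx A^W\approx B^W .$$

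*Case 2: $V=W$, with the same smoothings.* This is $(*)$.

*Case 3: there is exactly one common crossing, say $v=w$, and its two chosen smoothings agree.* Smoothing either crossing of a bigon to $1$ gives the same tangle, since $1\cdot s=s\cdot1$. Therefore
$$A^{\{v,v'\}}\approx B^{\{v,v'\}}=B^{\{w',v'\}}\approx A^{\{w',v'\}}=A^{\{w',v\}}\approx B^{\{w',v\}}=B^W .$$

*Case 4: the chosen smoothings differ at a common crossing, say $v=w$.* Erase from each of $D_a,\dots,D_b$ all passages of crossings whose type is not $\tau$. No move in the block interchanges two of the remaining passages. The result is therefore the same diagram $\Gamma$ throughout, with the same crossings and half-edges.

Both bigons appear in $\Gamma$. Their smoothings differ at $v$, so their corners at $v$ share exactly one half-edge. The bigons thus share exactly one edge of $\Gamma$. It follows that $v'=w'$ and that their corners at $v'$ also share exactly one half-edge. So the smoothings differ at $v'$ too.

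Let $Z$ smooth $v$ as $V$ does and $v'$ as $W$ does. In the bigon of $A$, the smoothing $W$ gives $uu$ and $Z$ gives $u$. In the bigon of $B$, the smoothing $V$ gives $uu$ and $Z$ gives $u$. Hence
$$A^V\approx B^V=B^Z\sqcup O\approx A^Z\sqcup O=A^W\approx B^W .$$
This completes the four cases. ∎

**Lemma 6.** *Let $D$ have no null crossings, and let $M$ be a minimal diagram of the same link. An optimal path from $D$ to $M$ has the following properties.*

1. *It has no null crossings. Every type of self-crossing is isolated, and no self-crossing is created.*
2. *If $D$ is nondegenerate, then every diagram on the path is nondegenerate, every type is isolated, and no crossing is created.*

*Proof.* By Lemma 4, neither $M$ nor any other diagram on the path has a null crossing. By Lemma 2(3), every type of self-crossing is then isolated. By Lemma 5, no self-crossing is created.

Every self-crossing on the path therefore comes from $D$, and it keeps its index. If $D$ is nondegenerate, so is every diagram on the path. Lemma 2(3) now shows that every type is isolated, and Lemma 5 applies to all of them. ∎

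**Proof of Theorem A.** Lemma 6 gives part (1) and shows that every minimal diagram is nondegenerate. Applying part (1) to two minimal diagrams gives part (2).

For part (3), it suffices by induction to show that a non-minimal diagram $D$ of $L$ can be smoothed at a nonempty set of crossings to give a diagram of $L$. If $D$ has a null crossing, use Lemma 4(1).

Otherwise, take an optimal path $D=D_0,\dots,D_m$ to a minimal diagram. We choose a decreasing move $D_b\to D_{b+1}$ as follows.

- If some move removes self-crossings, choose that move.
- If none does, then the self-crossings of $D$ all survive to $D_m$, so $D$ is nondegenerate. Choose any decreasing move.

In both cases, Lemma 6 shows that the move removes a bigon $W$ whose type is isolated and is never created. The crossings of $W$ are therefore present from the start. By Lemma 1, $D^W$ is equivalent to $D_b^W=D_{b+1}$. ∎

## 5. Consequences

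### Almost all diagrams with many components

Take $k$ circles of length 1. Let the crossings form a Poisson process of intensity $\mu$ on the unordered pairs of points of their union. The expected number of crossings is $\mu k^2/2$. The proposition below allows this number to be exponential in $k$.

**Proposition 7.** *Uniformly for $1\le\mu\le(3/2)^k$, with probability $1-O(1/k)$ the random diagram becomes nondegenerate when its kinks are removed. Theorem A then applies to its link.*

*Proof.* Assume $k\ge3$. Removing a kink changes neither the $\ell_i$ nor the other indices. So it suffices to bound the expected number of degenerate crossings that have passages on both halves.

Call an arc $I\subset C_i$ *bad* if it contains a passage and $\operatorname{wt}(I)\in\langle\ell_j,e_i+e_j\rangle$ for some $j\ne i$. Each crossing we are counting has a bad half. By the Mecke formula, the expected number of bad halves is
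$$k\int_0^\mu P(s)\,ds,$$
where $P(s)$ is the probability that a fixed arc $I$ of length $s/\mu$ is bad.

For $l\ne i$, let $N_l$ count the crossings between $I$ and $C_l$. These are independent Poisson variables of mean $s$. Each is even with probability $q(s)=(1+e^{-2s})/2$. Note that $q(1)<0.57$.

If $\operatorname{wt}(I)\in\ell_j+\langle e_i+e_j\rangle$, then $I\cup C_j$ meets every $C_l$ with $l\ne i,j$ an even number of times. This has probability $q(s+\mu)^{k-2}\le q(1)^{k-2}$. For $s\ge1$, the same bound holds for the event $\operatorname{wt}(I)\in\langle e_i+e_j\rangle$. Together these events contribute at most $2k^2\mu\,q(1)^{k-2}$ to the expectation, which is exponentially small.

It remains to treat bad arcs with $s\le1$ and $\operatorname{wt}(I)\in\langle e_i+e_j\rangle$ for some $j$. There are two cases.

- The arc contains a passage of a self-crossing. This has probability at most $s$ and is independent of the $N_l$. At most one $N_l$ is odd, so this case has probability at most $s(1+ks)q(s)^{k-2}$.
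- The arc contains no such passage. Then the $i$-th coordinate of $\operatorname{wt}(I)$ vanishes, so $\operatorname{wt}(I)=0$. All $N_l$ are even and one of them is at least 2. This has probability at most $ks^2q(s)^{k-2}$.

Since $\log q$ is convex, $q(s)\le q(1)^s\le e^{-s/2}$ on $[0,1]$. The remaining contribution is therefore at most
$$k\int_0^\infty(s+2ks^2)\,e^{-(k-2)s/2}\,ds=O(1/k).$$
Markov's inequality finishes the proof. ∎

### Manturov's bracket for any number of components

Let $\mathcal F$ be the $\mathbb F_2$-vector space spanned by free links, with a link set to zero if it has a diagram containing a free circle. Let $\{D\}\in\mathcal F$ be the sum over all ways of smoothing all the self-crossings of $D$.

**Corollary 8.** *For every number of components, $\{D\}$ is an invariant of free links, and equality of its values is decidable.*

*Proof.* Invariance is the argument of [1, 5]. Repeat the proof of Lemma 3 with "self-crossing" in place of "null crossing" and with no restriction on the number of components. The discarded terms vanish in $\mathcal F$.

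The terms of $\{D\}$ have no self-crossings, so Corollary B decides which of them are equivalent. A free circle survives smoothings and R3 moves. By parts (2) and (3) of Theorem A, a link with a nondegenerate diagram is therefore zero in $\mathcal F$ exactly when its minimal diagrams have a free circle. ∎

When $D$ has two components, the terms have no triangles. We then recover the bracket of [1] and its normal form.

### A minimality criterion for knots

For a crossing $x$ of a knot diagram $D$, let $D_x$ be the smoothing at $x$ that has two components. The following extends the method of [1, 7] to the case where $D_x$ has self-crossings and triangles.

**Corollary 9.** *Suppose $D_x$ is nondegenerate and irreducible, and has no free circle. If the number of crossings $y$ with $D_y$ in the R3-class of $D_x$ is odd, then $D$ is minimal.*

*Proof.* Turaev's sum $\Delta(D)=\sum_yD_y\in\mathcal F$ is an invariant, as in [1]. Indeed, a kink contributes zero, the two terms of a bigon cancel, and Lemma 1 handles the other terms.

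The link $L$ of $D_x$ is nonzero in $\mathcal F$ and has crossing number $|D|-1$. By Theorem A, $D_y$ represents $L$ exactly when it lies in the R3-class of $D_x$. So $L$ occurs in $\Delta(D')$ for every $D'$ equivalent to $D$. Hence $|D'|-1\ge|D|-1$. ∎

### Curves on surfaces

A curve system that is minimal on a surface need not be minimal as a free link. Here is a sufficient condition.

**Corollary 10.** *Let $D$ be a system of noncontractible closed curves in minimal position on a closed orientable surface $\Sigma$. Suppose that $D$ is nondegenerate, as is automatic when the curves are simple. Suppose also that every noncontractible simple closed curve has total geometric intersection number at least 3 with $D$. Then $D$ is a minimal free link diagram, and the minimal diagrams of its link are exactly those obtained from $D$ by R3 moves on $\Sigma$.*

*Proof.* In minimal position, no half of a self-crossing is contractible and no disc face is a bigon. The hypotheses are preserved by R3 moves on $\Sigma$. By Corollary B, it suffices to show that every bigon or triangle $Z$ of the abstract diagram bounds a disc face.

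The cycle $Z$ is a two-sided simple closed curve. At each of its crossings, the two unused half-edges leave on the same side of $Z$. One of the two sides receives these half-edges from at most one crossing. Push $Z$ off to that side. The resulting curve meets $D$ in zero or two points, so it bounds a disc $E$.

The set $D\cap E$ is empty or is one embedded arc, since $D$ has no contractible curves or halves. So $E$ contains no crossing, and $Z$ lies outside it. Together with the collar, $E$ forms a disc bounded by $Z$. If the arc were present, it would close up in this disc to a contractible half of a self-crossing. Hence the disc is a face. ∎

## 6. The hypothesis cannot be dropped

The example below exchanges parallel components. The same phenomenon is known for flat links [10, 11].

**Proposition 11.** *There is a free link with two minimal diagrams that are not related by R3 moves. Each has exactly one self-crossing, and that crossing is not null.*

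*Proof.* Describe each component by its cyclic word of crossings. Let $D$ consist of
$$T=(a\,b\,c\,p\,q),\quad A=(a\,x\,b\,x),\quad B=(c),\quad P=(p),\quad Q=(q\,r),\quad R=(r).$$
Let $D'$ be the same, except that $T=(c\,a\,b\,p\,q)$.

*The diagrams are equivalent.* The components $A$ and $B$ form the closure of a three-strand braid, and $T$ crosses its three strands in order. The braid is $s_1$ in $D$ and $s_2$ in $D'$. A braid crossing passes across $T$ by R3, and $s_1$ and $s_2$ are conjugate in the symmetric group.

*They are minimal.* The pairs $TB$, $TP$, $TQ$ and $QR$ have odd linking number, which forces four crossings. We have $\ell_A=0$ and $\operatorname{ind}(x)=e_T\ne0$. By Lemma 2, every equivalent diagram has an odd number of self-crossings of $A$ with index $e_T$. Both halves of such a crossing meet $T$. This forces three more crossings, making seven in all.

*They are not related by R3 moves.* Every triangle of $D$ has crossings $a,b,x$. Performing R3 on it gives $D$ again, with $a$ and $b$ renamed. So it suffices to show that $D$ and $D'$ are not isomorphic.

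In each diagram, $T$ is the only component with five passages. Its crossings with one-passage components are $c$ and $p$. These are adjacent on $T$ in $D$, but not in $D'$. ∎

Here $\operatorname{ind}(x)=e_T=\ell_B$, so $x$ is degenerate, as Theorem A requires.

## References

1. V. O. Manturov, *On free knots and links*, arXiv:0902.0127.
2. V. O. Manturov, *Parity in knot theory*, Sb. Math. 201 (2010), 693–733.
3. V. O. Manturov, *New parities and coverings over free knots*, arXiv:1508.05555.
4. L. H. Kauffman and V. O. Manturov, *Graphical constructions for the sl(3), so(3) and $G_2$ invariants for virtual knots, virtual braids and free knots*, arXiv:1406.7331.
5. S. Kim and V. O. Manturov, *The group $G_n^2$ and invariants of free knots valued in free groups*, arXiv:1508.00847.
6. V. O. Manturov, *On groups $G_n^2$ and Coxeter groups*, arXiv:1512.09273.
7. T. Boothby, A. Henrich and A. Leaf, *Minimal diagrams of free knots*, arXiv:1008.3163.
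8. J. Hass and P. Scott, *Shortening curves on surfaces*, Topology 33 (1994), 25–43.
9. P. Cahn, *A generalization of Turaev's virtual string cobracket*, arXiv:1107.4718.
10. D. Freund, *Complexity of virtual multistrings*, arXiv:1709.01340.
11. A. Gibson, *On tabulating virtual strings*, arXiv:0808.0064.
12. M. Freedman, J. Hass and P. Scott, *Closed geodesics on surfaces*, Bull. London Math. Soc. 14 (1982), 385–391.
13. M. Neumann-Coto, *A characterization of shortest geodesics on surfaces*, Algebr. Geom. Topol. 1 (2001), 349–368.
14. G. R. Chambers and Y. Liokumovich, *Converting homotopies to isotopies and dividing homotopies in half in an effective way*, Geom. Funct. Anal. 24 (2014), 1080–1100.
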